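\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Neutral and costandard monoid varieties]{Neutral and costandard monoid varieties:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gusev's classification of the neutral and the costandard elements in the lattice of monoid varieties. The necessity rests on one lemma, applied twice, about identities whose sides differ by interchanging two letters. The sufficiency is checked directly. The only external result used is the completeness theorem of equational logic.
\end{abstract}

\maketitle

\section{Introduction and summary}
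\label{sec:intro}

Varieties of monoids, with the identity element regarded as a nullary operation, form a lattice $\mathbb{MON}$, which is surveyed in~\cite{GLV}. This lattice satisfies no non-trivial identity~\cite{Gusev-OC}. One may therefore ask at which of its elements the distributive or the modular law still holds. The same question for semigroup varieties has a long history, see~\cite{Vernikov}.

We deal with five such properties. An element $x$ of a lattice is said to be
\begin{align*}
&\text{\emph{neutral} if}&&(x\vee y)\wedge(y\vee z)\wedge(z\vee x)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x),\\
&\text{\emph{costandard} if}&&(x\wedge y)\vee z=(x\vee z)\wedge(y\vee z),\\
&\text{\emph{modular} if}&&y\le z\ \longrightarrow\ (x\vee y)\wedge z=(x\wedge z)\vee y,\\
&\text{\emph{upper-modular} if}&&y\le x\ \longrightarrow\ x\wedge(y\vee z)=y\vee(x\wedge z),\\
&\text{\emph{lower-modular} if}&&x\le y\ \longrightarrow\ x\vee(y\wedge z)=y\wedge(x\vee z),
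\end{align*}
in each case for all $y$ and $z$. Specializing the first two equalities to the case where two of the three elements are comparable, we see that a neutral element has the last three properties and that a costandard element is modular and upper-modular.

Write $\var\Sigma$ for the monoid variety defined by a set $\Sigma$ of identities. Let $\mathbf T$ and $\mathbf{MON}$ be the least and the greatest monoid varieties, and let
\[
\mathbf{SL}=\var\{x\approx x^2,\ xy\approx yx\},\qquad
\mathbf C_2=\var\{x^2\approx x^3,\ xy\approx yx\}.
\]
Our aim is a simpler proof of the two main theorems of Gusev's paper~\cite{Gusev-18}.

\begin{theorem}
\label{thm:neutral}
The following conditions on $\mathbf V\in\mathbb{MON}$ are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is modular, lower-modular and upper-modular in $\mathbb{MON}$;
\item[\textup{(ii)}] $\mathbf V$ is neutral in $\mathbb{MON}$;
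\item[\textup{(iii)}] $\mathbf V\in\{\mathbf T,\mathbf{SL},\mathbf{MON}\}$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:costandard}
The following conditions on $\mathbf V\in\mathbb{MON}$ are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mathbf V$ is modular and upper-modular in $\mathbb{MON}$;
\item[\textup{(ii)}] $\mathbf V$ is costandard in $\mathbb{MON}$;
\item[\textup{(iii)}] $\mathbf V\in\{\mathbf T,\mathbf{SL},\mathbf C_2,\mathbf{MON}\}$.
\end{itemize}
\end{theorem}

The proof in~\cite{Gusev-18} passes through two propositions on upper-modular and codistributive elements. These rely on Head's description of commutative monoid varieties~\cite{Head}, on a result about minimal non-Abelian group varieties, and on results about special elements of the lattice of semigroup varieties. Two further analyses of deductions then exclude, respectively, non-trivial groups and the varieties $\var\{x^n\approx x^{n+1},\,xy\approx yx\}$ with $n>2$. We neither use nor reprove the two propositions.

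Later papers describe the standard~\cite{Gusev-20}, cancellable~\cite{Gusev-Lee}, lower-modular~\cite{Gusev-22} and modular~\cite{Gusev-25} elements of $\mathbb{MON}$. They obtain stronger necessary conditions than we do, and so offer other routes to the implications (i)~$\Rightarrow$~(iii). These routes are longer. The proofs in~\cite{Gusev-20} and~\cite{Gusev-Lee} call on Lemmas~3.1 and~3.2 of~\cite{Gusev-18}, and~\cite{Gusev-25} builds on~\cite{Gusev-Lee}. The proof in~\cite{Gusev-22} first invokes periodicity, proved in~\cite{Gusev-20} by means of group varieties, and then analyses three families of identities. All four papers quote sufficiency from~\cite{Gusev-18}, directly or through~\cite{Gusev-Lee}.

Our argument runs as follows. Under simple hypotheses, a modular variety must satisfy the identity between a word and its image under the transposition of $x$ and $y$ (Lemma~\ref{lem:swap}). Applied to a two-letter word, this shows that the idempotent monoids in a proper modular variety are commutative. Upper-modularity extends commutativity to the monoids of the variety that satisfy $x^2\approx x^3$. A second application, to the word $xyzxzyx$, shows that the whole variety satisfies $x^2\approx x^3$. There is no need to prove periodicity first, to treat groups separately, or to classify commutative varieties.

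Several ingredients come from earlier work. Testing modularity on small classes of words goes back to Je\v{z}ek~\cite{Jezek}, and pentagons built on a two-element class, as in Lemma~\ref{lem:swap}, occur in~\cite[Lemma~3.2]{Gusev-18} and in~\cite{Gusev-25}. The use of square-free words against $x^2\approx x^3$ is also taken from~\cite[Lemma~3.2]{Gusev-18}. The closest predecessors of Lemma~\ref{lem:bands} are~\cite[Lemma~4.2]{Gusev-Lee} and~\cite[Lemma~6]{Gusev-22}, where two-letter words are compared with their transposes. Lemma~\ref{lem:C2} is a variant of~\cite[Lemma~3.1]{Gusev-18}; idempotent monoids play a similar part in~\cite{Gusev-20}. Passing to $(n+1)$st powers to handle $\mathbf C_2$ is an idea from~\cite{Gusev-18}, and the neutrality of $\mathbf{SL}$ is known already for semigroups~\cite{Volkov}. The simplification comes from using only identities of the transposition form and from the order of the three steps above. Numbered statements of these papers on monoids are cited from their arXiv versions.

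Section~\ref{sec:prelim} fixes notation and recalls elementary facts. Section~\ref{sec:modular} contains four lemmas, and Section~\ref{sec:proofs} completes the proofs of both theorems.

\section{Preliminaries}
\label{sec:prelim}

\emph{Words} are elements of the free monoid $F^1$ on the letters $x_1,x_2,\dots$, three of which are also denoted by $x,y,z$. The empty word is $\lambda$, written $1$ in identities. For a word $\mathbf w$, let $|\mathbf w|$ be its length, $\con(\mathbf w)$ the set of its letters, and $\occ_a(\mathbf w)$ the number of occurrences of a letter $a$ in it. A \emph{substitution} is an endomorphism of $F^1$. It \emph{erases} the letters that it sends to $\lambda$. In particular, an identity of a monoid variety remains valid when some letters are deleted from it. A \emph{square} is a word $\mathbf u^2$ with $\mathbf u\ne\lambda$. A variety is \emph{proper} if it is not $\mathbf{MON}$.

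By Birkhoff's completeness theorem~\cite[Theorem~II.14.19]{BS}, an identity $\mathbf u\approx\mathbf v$ holds in $\var\Sigma$ if and only if $\mathbf v$ can be reached from $\mathbf u$ in finitely many \emph{steps}
\[
\mathbf p\,\xi(\mathbf c)\,\mathbf q\ \to\ \mathbf p\,\xi(\mathbf d)\,\mathbf q,
\]
where $\mathbf p,\mathbf q\in F^1$, $\xi$ is a substitution, and $\mathbf c\approx\mathbf d$ or $\mathbf d\approx\mathbf c$ lies in $\Sigma$. Hence $\mathbf u\approx\mathbf v$ holds in $\mathbf X\wedge\mathbf Y$ if and only if there are words $\mathbf u=\mathbf w_0,\dots,\mathbf w_k=\mathbf v$ such that each identity $\mathbf w_i\approx\mathbf w_{i+1}$ holds in $\mathbf X$ or in $\mathbf Y$. The identities of $\mathbf X\vee\mathbf Y$ are those common to $\mathbf X$ and $\mathbf Y$.

A set $W$ of words is \emph{closed} for $\mathbf X$ if $\mathbf w'\in W$ whenever $\mathbf w\in W$ and $\mathbf X$ satisfies $\mathbf w\approx\mathbf w'$. A word $\mathbf w$ is an \emph{isoterm} for $\mathbf X$ if $\{\mathbf w\}$ is closed. The description of the identities of a meet gives at once:

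\begin{lemma}
\label{lem:meet}
A set of words closed for both $\mathbf X$ and $\mathbf Y$ is closed for $\mathbf X\wedge\mathbf Y$.\qed
\end{lemma}

Sorting the letters and reducing exponents shows that $\mathbf u\approx\mathbf v$ holds in $\mathbf{SL}$ if and only if $\con(\mathbf u)=\con(\mathbf v)$, and holds in $\mathbf C_2$ if and only if
\begin{equation}
\label{eq:C2}
\min\{\occ_a(\mathbf u),2\}=\min\{\occ_a(\mathbf v),2\}\quad\text{for every letter }a.
\end{equation}
The next lemma is well known.

\begin{lemma}
\label{lem:small}
Let $\mathbf X$ be a monoid variety.
\begin{itemize}
\item[\textup{(a)}] If $\mathbf{SL}\nsubseteq\mathbf X$, then $\mathbf X$ satisfies $x^n\approx1$ for some $n\ge1$.
\item[\textup{(b)}] If $\mathbf C_2\nsubseteq\mathbf X$, then $\mathbf X$ satisfies $x\approx x^{n+1}$ for some $n\ge1$.
\item[\textup{(c)}] If $\mathbf X\subseteq\mathbf C_2$, then $\mathbf X\in\{\mathbf T,\mathbf{SL},\mathbf C_2\}$.
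\end{itemize}
\end{lemma}

\begin{proof}
Take an identity of $\mathbf X$ that fails in $\mathbf{SL}$ or $\mathbf C_2$, respectively, and delete all letters but one that witnesses the failure. This gives $x^i\approx x^j$ with $i<j$, where $i=0$ in~(a) and $i\le1$ in~(b). In~(b), multiply by $x$ if $i=0$. For~(c), a variety strictly contained in $\mathbf C_2$ satisfies $x\approx x^{n+1}\approx x^2$ and so lies in $\mathbf{SL}$, while a variety strictly contained in $\mathbf{SL}$ satisfies $1\approx x^n\approx x$.
\end{proof}

In (a) and (b), $n$ can be replaced by any of its multiples, so one exponent serves for any two varieties.

\section{On modular and upper-modular elements\\ of the lattice $\mathbb{MON}$}
\label{sec:modular}

Put
\[
\mathbf B=\var\{x\approx x^2\},\qquad\mathbf B_{2,3}=\var\{x^2\approx x^3\}.
\]
Let $\overline{\mathbf w}$ denote the result of interchanging $x$ and $y$ in $\mathbf w$. The identity $\mathbf w\approx\overline{\mathbf w}$ turns into its own reverse under this renaming, so every step associated with it can be written as $\mathbf p\,\xi(\mathbf w)\,\mathbf q\to\mathbf p\,\xi(\overline{\mathbf w})\,\mathbf q$.

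Call a word $\mathbf w$ containing $x$ and $y$ \emph{rigid} if $\xi(\mathbf w)=\xi(\overline{\mathbf w})$ whenever $\xi$ erases some letter of $\mathbf w$ and $\xi(\mathbf w)$ is a subword of $\mathbf w$.

\begin{lemma}
\label{lem:swap}
Let $\mathbf V$ be modular in $\mathbb{MON}$, and let a rigid word $\mathbf w$ be an isoterm for a variety $\mathbf Z$. If $\mathbf w\approx\overline{\mathbf w}$ holds in $\mathbf V\wedge\mathbf Z$, then it holds in $\mathbf V$.
\end{lemma}

\begin{proof}
Consider a step $\mathbf w=\mathbf p\,\xi(\mathbf w)\,\mathbf q\to\mathbf p\,\xi(\overline{\mathbf w})\,\mathbf q$. If $\xi$ erases a letter of $\mathbf w$, the step changes nothing, by rigidity. Otherwise, comparing lengths, we find that $\mathbf p=\mathbf q=\lambda$ and $\xi$ fixes every letter of $\mathbf w$, so the step leads to $\overline{\mathbf w}$. By the symmetry between $x$ and $y$, a step from $\overline{\mathbf w}$ leads to $\overline{\mathbf w}$ or $\mathbf w$. Thus $\{\mathbf w,\overline{\mathbf w}\}$ is closed for $\var\{\mathbf w\approx\overline{\mathbf w}\}$. Both words are isoterms for $\mathbf Z$, so by Lemma~\ref{lem:meet} this set is closed for
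\[
\mathbf Y=\mathbf Z\wedge\var\{\mathbf w\approx\overline{\mathbf w}\}.
\]
Since $\mathbf V\wedge\mathbf Z\subseteq\mathbf Y\subseteq\mathbf Z$, modularity gives $(\mathbf V\vee\mathbf Y)\wedge\mathbf Z=\mathbf Y$. If $\mathbf w\approx\overline{\mathbf w}$ failed in $\mathbf V$, then $\mathbf w$ would be an isoterm for $\mathbf V\vee\mathbf Y$ as well as for $\mathbf Z$, and hence for their meet $\mathbf Y$. This is impossible, because $\mathbf Y$ satisfies the non-trivial identity $\mathbf w\approx\overline{\mathbf w}$.
\end{proof}

\begin{lemma}
\label{lem:bands}
If a proper variety $\mathbf V$ is modular in $\mathbb{MON}$, then $\mathbf V\wedge\mathbf B$ is commutative.
\end{lemma}

\begin{proof}
Take a non-trivial identity of $\mathbf V$, multiply it by a letter to make both sides non-empty, and apply the injective substitution $x_i\mapsto x^iy^i$. We obtain an identity $\mathbf a\approx\mathbf b$ of $\mathbf V$ with $\mathbf a\ne\mathbf b$ and, say, $|\mathbf a|\le|\mathbf b|$. Each of $\mathbf a,\mathbf b$ is a word in $x,y$ that begins with $x$, ends with $y$, and contains the two letters equally often. Hence a substitution $\xi$ erasing $x$ or $y$ gives $\xi(\mathbf a)=\xi(\overline{\mathbf a})$ and $\xi(\mathbf b)=\xi(\overline{\mathbf b})$. In particular, $\mathbf a$ is rigid.

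Put $\mathbf Z=\var\{\mathbf b\approx\overline{\mathbf b}\}$. Suppose that a step $\mathbf a=\mathbf p\,\xi(\mathbf b)\,\mathbf q\to\mathbf p\,\xi(\overline{\mathbf b})\,\mathbf q$ changes $\mathbf a$. Then $\xi$ erases neither $x$ nor $y$. As $|\mathbf a|\le|\mathbf b|$, we have $\mathbf p=\mathbf q=\lambda$, and $\xi(x),\xi(y)$ are letters. Comparing first and last letters gives $\xi(x)=x$ and $\xi(y)=y$, whence $\mathbf a=\mathbf b$, a contradiction. So $\mathbf a$ is an isoterm for $\mathbf Z$.

The variety $\mathbf V\wedge\mathbf Z$ satisfies $\mathbf a\approx\mathbf b\approx\overline{\mathbf b}\approx\overline{\mathbf a}$. By Lemma~\ref{lem:swap}, $\mathbf a\approx\overline{\mathbf a}$ holds in $\mathbf V$. Modulo $x\approx x^2$, this identity is $xy\approx yx$.
\end{proof}

\begin{lemma}
\label{lem:square}
If $\mathbf V$ is modular in $\mathbb{MON}$ and $\mathbf V\wedge\mathbf B_{2,3}$ is commutative, then $\mathbf V\subseteq\mathbf C_2$.
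\end{lemma}

\begin{proof}
Let $\mathbf s=xyzxzyx$, so that $\overline{\mathbf s}=yxzyzxy$. Adjacent letters of $\mathbf s$ are distinct, and its six subwords of length~$2$ are all different. Thus $\mathbf s$ contains no square and is an isoterm for $\mathbf B_{2,3}$. Deleting one or two of the letters $x,y,z$ from $\mathbf s$ leaves one of
\[
yzzy,\quad xzxzx,\quad xyxyx,\quad x^3,\quad y^2,\quad z^2,
\]
and each of these contains a square. So if $\xi$ erases exactly one or two of these letters, then $\xi(\mathbf s)$ contains a square and is not a subword of $\mathbf s$. If $\xi$ erases all three, then $\xi(\mathbf s)=\lambda=\xi(\overline{\mathbf s})$. Hence $\mathbf s$ is rigid.

By~\eqref{eq:C2}, the identity $\mathbf s\approx\overline{\mathbf s}$ holds in $\mathbf C_2$, which contains $\mathbf V\wedge\mathbf B_{2,3}$. By Lemma~\ref{lem:swap}, it holds in $\mathbf V$. Deleting $y$ and $z$ gives $x^3\approx x^2$. Therefore $\mathbf V=\mathbf V\wedge\mathbf B_{2,3}\subseteq\mathbf C_2$.
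\end{proof}

\begin{lemma}
\label{lem:C2}
Let $\mathbf X\supseteq\mathbf C_2$ be a non-commutative variety such that $\mathbf X\wedge\mathbf B$ is commutative. Then
\[
\mathbf C_2\vee(\mathbf X\wedge\mathbf B)\ne\mathbf X\wedge(\mathbf C_2\vee\mathbf B).
\]
Consequently, $\mathbf X$ is not upper-modular and $\mathbf C_2$ is not lower-modular in $\mathbb{MON}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:C2}, the set $\{xy,yx\}$ is closed for $\mathbf C_2$, so $xy$ is an isoterm for every non-commutative variety containing $\mathbf C_2$. Both $\mathbf X$ and $\mathbf C_2\vee\mathbf B$ are such varieties, since $\mathbf B$ contains the two-element left zero semigroup with an identity adjoined. By Lemma~\ref{lem:meet}, the right-hand side is non-commutative. The left-hand side is commutative.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

The implications (ii)~$\Rightarrow$~(i) were noted in Section~\ref{sec:intro}. The least and the greatest elements of any lattice are neutral and costandard, so $\mathbf T$ and $\mathbf{MON}$ need no further attention.

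\begin{proof}[Proof of Theorem~\ref{thm:costandard}]
(i)~$\Rightarrow$~(iii). Let $\mathbf V$ be proper, modular and upper-modular. By Lemma~\ref{lem:bands}, $\mathbf V\wedge\mathbf B$ is commutative. If $\mathbf C_2\subseteq\mathbf V$, then $\mathbf V$ is commutative by Lemma~\ref{lem:C2}. If $\mathbf C_2\nsubseteq\mathbf V$, then $\mathbf V\wedge\mathbf B_{2,3}$ satisfies $x\approx x^{n+1}\approx x^2$ by Lemma~\ref{lem:small}(b), and so lies in $\mathbf V\wedge\mathbf B$. In both cases $\mathbf V\wedge\mathbf B_{2,3}$ is commutative. Now Lemmas~\ref{lem:square} and~\ref{lem:small}(c) give $\mathbf V\in\{\mathbf T,\mathbf{SL},\mathbf C_2\}$.

(iii)~$\Rightarrow$~(ii). Let $\mathbf V\in\{\mathbf{SL},\mathbf C_2\}$, let $\mathbf Y,\mathbf Z$ be any varieties, and put
\[
\mathbf L=(\mathbf V\vee\mathbf Z)\wedge(\mathbf Y\vee\mathbf Z),\qquad
\mathbf R=(\mathbf V\wedge\mathbf Y)\vee\mathbf Z.
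\]
The inclusion $\mathbf R\subseteq\mathbf L$ holds in every lattice. If $\mathbf V\subseteq\mathbf Y$ or $\mathbf V\subseteq\mathbf Z$, then $\mathbf R=\mathbf V\vee\mathbf Z\supseteq\mathbf L$. Otherwise neither $\mathbf Y$ nor $\mathbf Z$ contains $\mathbf C_2$, so $\mathbf Y\vee\mathbf Z$ satisfies $x\approx x^{n+1}$ for some $n\ge1$ by Lemma~\ref{lem:small}(b).

Let $\mathbf u\approx\mathbf v$ be an identity of $\mathbf R$. If $\con(\mathbf u)=\con(\mathbf v)$, put $\mathbf u'=\mathbf u^{n+1}$ and $\mathbf v'=\mathbf v^{n+1}$. If not, then $\mathbf{SL}\nsubseteq\mathbf R$. As $\mathbf{SL}\subseteq\mathbf V$, neither $\mathbf Y$ nor $\mathbf Z$ contains $\mathbf{SL}$, so $\mathbf Y\vee\mathbf Z$ satisfies $x^m\approx1$ for some $m\ge2$ by Lemma~\ref{lem:small}(a). In this case put $\mathbf u'=\mathbf u(\mathbf u\mathbf v)^m$ and $\mathbf v'=\mathbf v(\mathbf u\mathbf v)^m$.

Either way, $\mathbf u\approx\mathbf u'$ and $\mathbf v\approx\mathbf v'$ hold in $\mathbf Y\vee\mathbf Z$. The identity $\mathbf u'\approx\mathbf v'$ holds in $\mathbf Z$, being a consequence of $\mathbf u\approx\mathbf v$, and in $\mathbf V$, by~\eqref{eq:C2}. Hence $\mathbf L$ satisfies $\mathbf u\approx\mathbf u'\approx\mathbf v'\approx\mathbf v$. Thus $\mathbf L\subseteq\mathbf R$.
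\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
(i)~$\Rightarrow$~(iii). By Theorem~\ref{thm:costandard}, it is enough to show that $\mathbf C_2$ is not lower-modular. Apply Lemma~\ref{lem:C2} to $\mathbf X=\var\{x^2y\approx yx^2\}$. Clearly $\mathbf C_2\subseteq\mathbf X$ and $\mathbf X\wedge\mathbf B$ is commutative. The variety $\mathbf X$ is non-commutative, since no step changes a word without squares, such as $xy$.

(iii)~$\Rightarrow$~(ii). Let $\mathbf Y,\mathbf Z$ be any varieties, and put
\begin{align*}
\mathbf L&=(\mathbf{SL}\vee\mathbf Y)\wedge(\mathbf Y\vee\mathbf Z)\wedge(\mathbf Z\vee\mathbf{SL}),\\
\mathbf R&=(\mathbf{SL}\wedge\mathbf Y)\vee(\mathbf Y\wedge\mathbf Z)\vee(\mathbf Z\wedge\mathbf{SL}).
\end{align*}
Again $\mathbf R\subseteq\mathbf L$ is automatic. If $\mathbf Y$ and $\mathbf Z$ both contain $\mathbf{SL}$, then $\mathbf L=\mathbf Y\wedge\mathbf Z=\mathbf R$. So assume, by symmetry, that $\mathbf{SL}\nsubseteq\mathbf Z$. By Lemma~\ref{lem:small}(a), there is $n\ge1$ such that $x^n\approx1$ holds in $\mathbf Z$, and also in $\mathbf Y$ if $\mathbf{SL}\nsubseteq\mathbf Y$.

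Let $\mathbf u\approx\mathbf v$ be an identity of $\mathbf R$, and put $\mathbf c=(\mathbf u\mathbf v)^n$. Since $\mathbf Y\wedge\mathbf Z\subseteq\mathbf R$, there are words $\mathbf u=\mathbf w_0,\dots,\mathbf w_k=\mathbf v$ such that each identity $\mathbf w_i\approx\mathbf w_{i+1}$ holds in $\mathbf Y$ or in $\mathbf Z$. Delete from them all letters outside $\con(\mathbf c)$. Then each identity $\mathbf w_i\mathbf c\approx\mathbf w_{i+1}\mathbf c$ holds in $\mathbf{SL}\vee\mathbf Y$ or in $\mathbf Z\vee\mathbf{SL}$, so $\mathbf L$ satisfies $\mathbf u\mathbf c\approx\mathbf v\mathbf c$.

It remains to check $\mathbf u\approx\mathbf u\mathbf c$ and $\mathbf v\approx\mathbf v\mathbf c$ in $\mathbf L$. If $\mathbf{SL}\nsubseteq\mathbf Y$, they hold in $\mathbf Y\vee\mathbf Z$. If $\mathbf{SL}\subseteq\mathbf Y$, then $\mathbf{SL}\subseteq\mathbf R$, so $\con(\mathbf u)=\con(\mathbf v)$ and they hold in $\mathbf Z\vee\mathbf{SL}$. Hence $\mathbf L$ satisfies $\mathbf u\approx\mathbf v$, and $\mathbf L\subseteq\mathbf R$.
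\end{proof}

\end{document}
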